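\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\vs}{\vspace{2mm}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tr}{{\rm Tr}^\omega}

\title[Positivity on the unit circle of quantized canonical bases]{Positivity on the unit circle of quantized canonical bases for quantum cluster varieties from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allegretti and Kim quantized the Fock--Goncharov basis attached to a surface, whose elements are indexed by integral laminations. Cho, Kim, Kim and Oh then proved that the Laurent coefficients of these elements lie in $\ZZ_{\ge0}[q,q^{-1}]$. The coefficients are therefore positive for real $q>0$, but quantum Teichm\"uller theory takes $q$ on the unit circle. We prove that they remain positive at $q=e^{i\theta}$ for $|\theta|<\pi/N$, where $N$ is the largest intersection number of the lamination with an arc of the triangulation. This follows from a subtraction-free expression in the quantum integers $[1],\ldots,[N]$. The constant is optimal. In fact we find the exact range of positivity for every lamination, provided that no arc of the triangulation cuts off a handle. We also show that there is no zero-free complex neighborhood of this range that depends on $N$ only. The key step is a problem about multiplication by one arc in a skein algebra.
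\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background: Laurent positivity}

Let $S$ be an oriented surface with punctures, or with marked points on its boundary, or both, and let $T$ be an ideal triangulation of $S$. Punctures and marked points are called {\em vertices}. An arc of $T$ is {\em inner} if it does not lie on the boundary, and {\em closed} if its endpoints coincide. The square-root Chekhov--Fock algebra has generators $Z_e^{\pm1}$ ($e\in T$) and relations $Z_eZ_f=\omega^{2\varepsilon_{ef}}Z_fZ_e$, where $\varepsilon$ is the exchange matrix of $T$. We put $q=\omega^4$. For $a\in\ZZ^T$ we write $Z^a$ for the Weyl-ordered monomial, so that $Z^aZ^b=\omega^{\varepsilon(a,b)}Z^{a+b}$.

\vs

An integral lamination $\ell=\sum_ik_i\gamma_i$ consists of disjoint, non-contractible, pairwise non-isotopic simple loops with integer weights, which are positive unless the loop is peripheral, i.e. encircles a puncture. Allegretti and Kim \cite{AK} quantized the function that Fock and Goncharov \cite{FG} attach to $\ell$. A peripheral loop only contributes a central monomial factor, so throughout the paper we assume that $\ell$ is nonempty and has no such loop. The Allegretti--Kim element is then
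$$
\mathbb{I}^\omega(\ell)=\prod_iF_{k_i}(\Tr(\gamma_i)),
$$
where $\Tr$ is the Bonahon--Wong quantum trace \cite{BW} and $F_k(t+t^{-1})=t^k+t^{-k}$. Let $L$ be the multicurve made of $k_i$ parallel copies of each $\gamma_i$, in minimal position with $T$. Put
$$
n_e=|L\cap e|,\qquad N=\max_{e\in T}n_e,\qquad
\mathbb{I}^\omega(\ell)=\sum_{0\le d_e\le n_e}c_d\,Z^{2d-n}.
$$
When the lamination is even, the element is a Laurent polynomial in the cluster variables $X_e=Z_e^2$, and the $c_d$ are its coefficients. We shall not need evenness.

\vs

The main theorem of Cho, Kim, Kim and Oh \cite{CKKO} says that each $c_d$ is a Laurent polynomial with non-negative integer coefficients. Later Mandel and Qin \cite{MQ} identified the Allegretti--Kim elements with the quantum theta functions of Davison and Mandel \cite{DM}. This gave the positivity of the structure constants too. For structure constants on closed surfaces, see the recent paper \cite{ASS}.

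\subsection{The main results}

In quantum Teichm\"uller theory \cite{CF} one has $q=e^{\pi i\hbar}$ with $\hbar$ real, and the monomials $Z^a$ act as positive operators. The numbers $c_d$ are then real, and one may ask whether they are positive. Positivity of the coefficients guarantees $c_d(e^{i\theta})>0$ only for $|\theta|<\pi/(2\deg c_d)$, and $\deg c_d$ can be of order $N^2$. Unimodality, which was proved for quantum cluster monomials in \cite{Davison} and conjectured more generally in \cite{GMN} \cite{DM}, gives a range of the same order $N^{-2}$. We show that the true order is $N^{-1}$.

\vs

Write $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $\qb{n}{d}=[n]!/([d]!\,[n-d]!)$. The latter is zero unless $0\le d\le n$. Let $\mathcal{R}_N$ be the semi-ring of finite sums of products of the fractions $[i]/[j]$ with $1\le i\le j\le N$.

\begin{theorem}[main result: positivity on the unit circle]
\label{thm:main}
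For every $S$, $T$, $\ell$ and $d$,
\begin{align}
\label{eq:main}
c_d\ \in\ \prod_{e\in T}\qb{n_e}{d_e}\cdot\mathcal{R}_N .
\end{align}
Consequently each nonzero $c_d\in\ZZ_{\ge0}[q,q^{-1}]$ satisfies
\begin{align}
\label{eq:inequality}
0\ <\ c_d(1)\prod_{e\in T}\qb{n_e}{d_e}\binom{n_e}{d_e}^{-1}\ \le\ c_d(q)\ \le\ c_d(1)
\qquad\mbox{for } q=e^{i\theta},\ |\theta|<\frac{\pi}{N}.
\end{align}
\end{theorem}

The range depends neither on the topology of $S$ nor on the number of arcs. For $|\hbar|<1/N$ the theorem expresses $\mathbb{I}^\omega(\ell)$ as a positive combination of positive operators. In the annulus one can see the same phenomenon for cluster variables, from explicit product formulas as in \cite{CL}. We know of no earlier general result of this kind.

\vs

To describe the exact range, cut $L$ along an inner arc $e$. A piece with ends on $e$ is a \ul{\em hairpin} if it turns left in every triangle, or right in every triangle. Let $h_e$ be the number of hairpins at $e$, and put
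$$
D=\max_e\,(n_e-h_e).
$$
A correction of this kind appears in the denominator formula of \cite{FST}. We shall see that $N/2\le D\le N$, and that $h_e=0$ unless $e$ is closed. A \ul{\em handle} of $T$ is a subsurface made of triangles of $T$ that has only one vertex and is bounded by a single arc of $T$. A handle has positive genus.

\begin{theorem}[the exact range]
\label{thm:exact}
For every $S$, $T$ and $\ell$ the following hold.
\begin{enumerate}
\item[\rm (1)] One of the coefficients $c_d$ equals $[D]$. So if $D\ge2$, positivity fails at $\theta=\pi/D$.
\item[\rm (2)] Suppose that $T$ has no handle, or more generally that each handle has in its interior an arc $f$ with $n_f\le D$. Then every nonzero $c_d$ is positive at $q=e^{i\theta}$ for $|\theta|<\pi/D$.
\end{enumerate}
\end{theorem}

If $T$ has no closed arc, then $D=N$, so the range in Thm.\ref{thm:main} is optimal for {\em every} lamination with $N\ge2$. In genus zero the range is determined for all $\ell$ and all $T$. When the hypothesis of (2) fails, we only locate the end of the range between $\pi/N$ and $\pi/D$, that is, within a factor of two.

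\vs

Since $c_d$ is positive both for $q>0$ and on an arc of the unit circle, one might hope for a theorem of Lee--Yang type, saying that it has no zero in the sector $|\arg q|<\pi/N$. This is false.

\begin{theorem}[no zero-free sector]
\label{thm:dense}
Let $(S,T,\ell)$ range over all triples with $N=4$. The zeros of the nonzero coefficients $c_d$ are dense in $\{q\in\mathbb{C}^*:|q+q^{-1}|>1\}$, and in particular in the sector $|\arg q|<\pi/4$.
\end{theorem}

\subsection{Turning into a problem about one arc}

After opening each puncture into a boundary circle, we can work in Muller's skein algebra \cite{Muller}. There $\mathbb{I}^\omega(\ell)$ is an element $B$ of the bracelet basis, and each arc $e$ of $T$ is a variable $x_e$. Multiplication by $x_e$ changes a Laurent coefficient only by a power of $q$, and it lowers the intersection number $n$ with $e$. Expanding $x_eB$ in bracelets thus leads to an identity
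$$
q^{d}\,c=\sum_j a_j\,q^{k_j}\,c_j',
$$
in which $c$ is a coefficient of $B$ and the $c_j'$ are coefficients of simpler bracelets. The integers $a_j$ are non-negative by \cite{MQ}. The problem is to show that $0\le k_j\le n$, and to keep track of the bracelets that occur.

\subsection{How the problem is solved}

To a multicurve and an arc we attach an arithmetic progression, called its window (\S\ref{sec:description}). Kauffman's argument for adequate link diagrams \cite{Kauffman} confines the exponents to the window. A refinement of Muller's local analysis \cite[Lem.4.11]{Muller} tells from which side the window shrinks (\S\ref{sec:solving}). Since $c$ and $c_j'$ are invariant under $q\mapsto q^{-1}$, the identity above gives $[d]\,c=\sum_ja_j[k_j]\,c_j'$, and this drives the induction.

\vs

The theorem of \cite{MQ} that we use already implies Laurent positivity, so we do not give a new proof of the result of \cite{CKKO}. For Thm.\ref{thm:exact}.(1) and Thm.\ref{thm:dense} we compute particular coefficients, by means of the ordering theorem of \cite{CKKO}.

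\section{Description of the window problem}
\label{sec:description}

In this section and the next, $\Sigma$ is a surface without punctures, and $T$ is an ideal triangulation of $\Sigma$. We write $i(\cdot,\cdot)$ for the minimal number of interior intersection points.

\subsection{Basic definitions}

We recall the skein algebra from \cite{Muller}. A \ul{\em diagram} is a finite collection of loops, and of arcs ending at marked points, without crossings in the interior of $\Sigma$. It is \ul{\em simple} if no component is contractible. The skein algebra is the free $\ZZ[A^{\pm1/2}]$-module on the isotopy classes of simple diagrams. A contractible loop counts as the factor $-A^2-A^{-2}$, and a contractible arc as $0$. If two diagrams are transverse and cross $n$ times, their product is
\begin{align}
\label{eq:product}
C\,C'=A^{\kappa(C,C')}\sum_{s\in\{0,1\}^n}A^{2|s|-n}\,C_s,\qquad |s|=s_1+\cdots+s_n .
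\end{align}
Here $C_s$ is the Kauffman smoothing of $C\cup C'$ specified by $s$. The number $\kappa(C,C')$ has a term $\pm\frac12$ for each pair of an end of $C$ and an end of $C'$ at the same marked point. The sign depends on the side of the first end on which the second lies; we call the two sides positive and negative accordingly. We put $A=\omega^{-2}$, so $A^2=q^{-1}$.

\begin{definition}
The \ul{\em bracelet} $B(C)$ of a simple diagram $C$ is obtained by replacing each maximal family of $k$ parallel copies of a loop $\gamma$ by $F_k(\gamma)$. Intersection numbers and ends of $B(C)$ are those of $C$. We write $C'\preceq C$ if $C'$ is obtained from $C$ by deleting pairs of parallel loops.
\end{definition}

Thus $B(C)$ is an integer combination of the $C'\preceq C$, and $C$ is an integer combination of their bracelets. So the bracelets form a basis. We need two known theorems.

\begin{theorem}[{\cite[\S3, Thm.6.14]{Muller}}]
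\label{thm:Muller}
The skein algebra embeds into the quantum torus generated by the arcs $x_e$ $(e\in T)$. The Weyl-ordered monomials $x^m$ $(m\in\ZZ^T)$ satisfy
$$
x_e\,x^m=A^{w_e(m)}x^{m+1_e},\qquad w_e(m)=\textstyle\sum_f m_f\,\kappa(e,f),
$$
where $1_e$ is the basis vector and $\kappa(e,e)=0$. For $m\ge0$, $x^m$ is the diagram with $m_f$ copies of each $f$. There is an anti-involution that inverts $A^{1/2}$ and fixes all $x^m$ and all simple diagrams.
\end{theorem}

\begin{theorem}[{\cite[Thm.9.10]{MQ}}, based on \cite{DM}]
\label{thm:MQ}
A product of two bracelets is a combination of bracelets with coefficients in $\ZZ_{\ge0}[A^{\pm1/2}]$.
\end{theorem}

For a bracelet $B$ write $B=\sum_mc(B;m)\,x^m$. By Thm.\ref{thm:Muller}, $c(B;m)$ is invariant under $A^{1/2}\mapsto A^{-1/2}$. It lies in $\ZZ_{\ge0}[A^{\pm1/2}]$, as one sees by applying Thm.\ref{thm:MQ} to $x^MB$ with all entries of $M$ large.

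\subsection{Windows}

Fix an inner arc $e$.

\begin{definition}
Let $C$ be a diagram that is transverse to $e$ and crosses it $n$ times, and let $\kappa=\kappa(e,C)$. The \ul{\em window} of $C$ is
$$
W_e(C)=\{\kappa-n,\ \kappa-n+2,\ \ldots,\ \kappa+n\}.
$$
A bracelet \ul{\em fits} a set $W$ at $e$ if it equals $B(C)$ for some simple $C$ with $W_e(C)\subset W$.
\end{definition}

\begin{lemma}[basic facts about windows]
\label{lem:windows}
The following hold.
\begin{enumerate}
\item[\rm (1)] Every bracelet occurring in a diagram $C$ fits $W_e(C)$ at $e$.
\item[\rm (2)] If $B$ fits $W$ at $e$ and $f\in T$, then every bracelet $B'$ occurring in $x_fB$ fits $W+\kappa(e,f)$ at $e$. In particular $i(B',e)\le i(B,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting a contractible loop or a pair of parallel loops preserves $\kappa$ and lowers $n$ by an even number. The new window is thus contained in the old one, which gives (1). For (2), write $B$ as a combination of diagrams $C$ with $W_e(C)\subset W$. Draw $f$ without crossing $e$, as a parallel copy if $f=e$. Every smoothing of $f\cup C$ has window $W_e(C)+\kappa(e,f)$, and (1) applies.
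\end{proof}

\begin{theorem}[window problem]
\label{thm:window}
Let a bracelet $B$ fit $W=\{u,u+2,\ldots,u+2n\}$ at $e$. Then
\begin{align}
\label{eq:window}
x_eB=\sum_{B'}\sum_{k=0}^na_{B',k}\,A^{u+2k}\,B',\qquad a_{B',k}\in\ZZ_{\ge0},
\end{align}
where $B'$ runs over the bracelets. Suppose $a_{B',k}\ne0$. If $k>0$, then $B'$ fits $W\setminus\{u\}$ at $e$. If $k<n$, then $B'$ fits $W\setminus\{u+2n\}$ at $e$.
\end{theorem}

\section{Solving the window problem}
\label{sec:solving}

\subsection{Multiplication by an arc}

\begin{proof}[Proof of Thm.\ref{thm:window}]
{\bf [reduction]} The signs in \eqref{eq:window} come from Thm.\ref{thm:MQ}. It therefore suffices to show, for a simple diagram $C$ with $W_e(C)\subset W$, that $x_eC$ is an {\em integer} combination of terms $A^{u+2k}B'$ with the stated properties. Removing a bigon between $C$ and $e$ shrinks the window, so we may assume that there is none. By Lem.\ref{lem:windows}.(2) all the $B'$ fit $W_e(C)$, so the claim for $W_e(C)$ implies the claim for $W$. Thus let $W=W_e(C)$. The case $n=0$ is immediate, so let $n\ge1$. Number the crossings in their order along $e$. By \eqref{eq:product},
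$$
x_eC=\sum_{s\in\{0,1\}^n}A^{u+2|s|}\,C_s .
$$
In $C_s$, the part of $e$ between the crossings $j$ and $j+1$ is joined to two strands of $C$. These lie on opposite sides of $e$ if $s_j=s_{j+1}$, and on the same side otherwise.

\vs

{\bf [the exponents]} Let $t(s)$ be the number of contractible loops in $C_s$. We claim that $t(s)=0$ when $s$ is constant. In that case a loop of $C_s$ is either a loop of $C$, or a cyclic sequence of pieces of $C\setminus e$ that crosses $e$ between any two consecutive pieces. The lifts of $e$ cut the universal cover of $\Sigma$ into regions whose dual graph is a tree. As there is no bigon, the two ends of a lifted piece lie on different lifts of $e$. So the lift of such a loop never backtracks in the tree, and cannot close up. This proves the claim.

Switching one smoothing changes $t(s)$ by at most one. Hence $t(s)\le\min(|s|,n-|s|)$. All exponents of $A$ in
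$$
A^{u+2|s|}(-A^2-A^{-2})^{t(s)}
$$
therefore belong to $W$. Moreover $s=(0,\ldots,0)$ contributes only to $k=0$, and $s=(1,\ldots,1)$ only to $k=n$.

\vs

{\bf [the new windows]} Let $r$ be the number of indices $j$ with $s_j\ne s_{j+1}$. Push the corresponding $r$ parts of $C_s$ off $e$. Push each of the two end parts of $e$ to the side of the strand to which it is joined. Now $C_s$ crosses $e$ exactly $n-1-r$ times.

An end part goes to the positive side if the adjacent smoothing has the factor $A$, and to the negative side otherwise. To check this local rule, take a strand that leaves the marked point on the side $\sigma=\pm1$ of $e$ and crosses $e$ at once. It contributes $A^{\sigma/2}$ to \eqref{eq:product}, whereas the isotopic strand without the crossing contributes $A^{-\sigma/2}$. So the surviving smoothing has the factor $A^{-\sigma}$. The smoothing with the factor $A^\sigma$ is the one that creates a contractible arc, by joining the end part to the side $\sigma$.

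It follows that $\kappa(e,C_s)=\kappa(e,C)+(s_1-\frac12)+(s_n-\frac12)$. If $e$ is closed, each new end also pairs with the other end of $e$, but these two terms cancel. Hence
\begin{align*}
\min W_e(C_s)&=u+(s_1+s_n+r),\\
\max W_e(C_s)&=u+2n-\big((1-s_1)+(1-s_n)+r\big).
\end{align*}
Both corrections are even and non-negative. The first vanishes only for $s=(0,\ldots,0)$, and the second only for $s=(1,\ldots,1)$. A term with $k>0$ thus comes from a diagram whose window lies in $W\setminus\{u\}$, and likewise for $k<n$. Apply Lem.\ref{lem:windows}.(1).
\end{proof}

\subsection{The recursion for Laurent coefficients}

In the situation of Thm.\ref{thm:window}, let $m\in\ZZ^T$ and define the number $d$ by $w_e(m)=u+2d$. Comparing coefficients of $x^{m+1_e}$ in \eqref{eq:window} gives
\begin{align}
\label{eq:rec}
q^{-d}\,c(B;m)=\sum_{B',k}a_{B',k}\,q^{-k}\,c(B';m+1_e).
\end{align}
Subtract this identity from its image under $A^{1/2}\mapsto A^{-1/2}$. Do the same after multiplying it by $q^n$. We obtain
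\begin{align}
\label{eq:rec1}
[d]\,c(B;m)&=\sum_{B'}\sum_{k>0}a_{B',k}\,[k]\,c(B';m+1_e),\\
\label{eq:rec2}
[n-d]\,c(B;m)&=\sum_{B'}\sum_{k<n}a_{B',k}\,[n-k]\,c(B';m+1_e).
\end{align}

\begin{proposition}[cutting along a set of arcs]
\label{prop:cut}
Let $E$ be a set of inner arcs, $B$ a bracelet, $m\in\ZZ^T$ and $N\ge1$. Suppose that for each $e\in E$ the bracelet $B$ fits $\{u_e,u_e+2,\ldots,u_e+2n_e\}$ at $e$, that $n_e\le N$, and that $w_e(m)=u_e+2d_e$ with $d_e\in\ZZ$. Then
$$
c(B;m)=\prod_{e\in E}\qb{n_e}{d_e}\cdot\sum_jR_j\,c(B_j;m_j),
$$
where $R_j\in\mathcal{R}_N$, each bracelet $B_j$ crosses no arc of $E$, and $m_j-m$ is supported on $E$.
\end{proposition}

\begin{proof}
Use induction on $\sum_en_e$. If this sum is zero, then $B$ crosses no arc of $E$, and by \eqref{eq:rec1} we have $c(B;m)=0$ unless all $d_e$ vanish. This is the assertion.

Otherwise pick $e$ with $n=n_e\ge1$, and put $d=d_e$. Pass from $(B,m)$ to a pair $(B',m+1_e)$. For $f\ne e$, both the progression at $f$ and $w_f(m)$ move by $\kappa(f,e)$, by Lem.\ref{lem:windows}.(2). So $(n_f,d_f)$ is unchanged. By Thm.\ref{thm:window}, $(n,d)$ is replaced by $(n-1,d-1)$ in each term of \eqref{eq:rec1}, and by $(n-1,d)$ in each term of \eqref{eq:rec2}. Use \eqref{eq:rec1} if $d\ge1$ and \eqref{eq:rec2} if $d\le0$. The induction hypothesis and the respective identities
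$$
\frac{[k]}{[d]}\qb{n-1}{d-1}=\frac{[k]}{[n]}\qb{n}{d},\qquad
\frac{[n-k]}{[n-d]}\qb{n-1}{d}=\frac{[n-k]}{[n]}\qb{n}{d}
$$
finish the proof.
\end{proof}

For the exact range we use \eqref{eq:rec} directly. Call a pair $(B,m)$ \ul{\em $D$-positive} if $c(B;m)$ is either zero, or positive at $A^{1/2}=e^{-i\theta/4}$ for all $|\theta|<\pi/D$.

\begin{lemma}[one step]
\label{lem:step}
Suppose $1\le i(B,e)\le D$. Every bracelet $B'$ occurring in $x_eB$ has $i(B',e)<i(B,e)$. If all the pairs $(B',m+1_e)$ are $D$-positive, then so is $(B,m)$.
\end{lemma}

\begin{proof}
Apply Thm.\ref{thm:window} with $n=i(B,e)$. Each $k$ satisfies $k>0$ or $k<n$, which gives the first claim. Suppose $c(B;m)\ne0$, and multiply \eqref{eq:rec} by $q^{n/2}$. For $|\theta|<\pi/D$ every nonzero term on the right has positive real part, since $|n/2-k|\,|\theta|<\pi/2$. So the real function $c(B;m)$ has no zero on this interval, and it is positive at $\theta=0$.
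\end{proof}

\subsection{Closed arcs}

Let $e$ be a closed inner arc based at $P$. A regular neighborhood $U$ of $e$ is an annulus. Its frontier consists of a loop $\beta$, and of an arc $\beta'$ with ends on $\partial\Sigma$. For a bracelet $B$ put
$$
\rho_e(B)=\tfrac12\big(i(B,\beta\cup\beta')-\#\{\mbox{ends of $B$ at $P$}\}\big).
$$

\begin{lemma}
\label{lem:closed}
The following hold.
\begin{enumerate}
\item[\rm (1)] If $f$ is an inner arc and $B'$ occurs in $x_fB$, then $\rho_e(B')\le\rho_e(B)$.
\item[\rm (2)] Let $g\in T$ have an end at $P$ between the two ends of $e$. If $i(B,g)=0$ and $i(B,e)>0$, then $i(B,e)\le\rho_e(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The arc $f$ meets $\beta\cup\beta'$ at most once for each of its ends at $P$. Smoothing preserves the number of ends and creates no new intersections.

(2) Draw the diagram $C$ of $B$ disjoint from $g$, and remove its bigons with $\beta\cup\beta'$. It stays disjoint from $g$, because $g$ forms no such bigon. An initial part of $g$ joins $P$ to $\beta$. Cutting $U$ along it gives a disc with two copies of $P$, in which $e$ joins these two copies. Consider a piece of $C$ in this disc. It cannot join $\beta$ to $\beta$ or $\beta'$ to $\beta'$, as there is no bigon. It cannot join the two copies of $P$, since then $e$ would be a component of $C$ and $i(B,e)=0$. So it joins $P$ to the frontier, or $\beta$ to $\beta'$. A piece of the first kind contributes $0$ to $\rho_e(B)$ and need not cross $e$. A piece of the second kind contributes $1$ and crosses $e$ once.
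\end{proof}

\section{Applying the window problem to quantum Teichm\"uller theory}

We return to $S$, $T$ and $\ell$ as in the introduction.

\subsection{The state sum}

Consider a multicurve $C$ of non-peripheral loops in minimal position with $T$. As in \cite{CKKO}, its intersections with the arcs are \ul{\em junctures}, and they divide it into \ul{\em segments}. The orientation of $S$ orders the sides of each triangle cyclically. This puts an arrow on each segment, and all arrows turn in the same sense around the vertices of their corners. A \ul{\em state} $\sigma$ assigns $\pm1$ to each juncture, so that the signs weakly increase along every arrow. We choose the sense of the arrows so that these are the assignments with nonzero triangle weights in \cite{BW}.

Let $a(\sigma)_e$ be the sum of the signs on $e$. For a segment $j$ in a triangle $t$, let $v_j\in\ZZ^3$ list its signs on the three sides of $t$, with $0$ for the side that it misses. Let
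$$
\varepsilon_t(v,v')=\pm\sum_{f\to f'}(v_fv'_{f'}-v_{f'}v'_f)
$$
be the contribution of $t$ to $\varepsilon$. The sum is over the three corners, and the sign is a global convention.

\begin{theorem}[{\cite[Thm.1.2, \S4.4]{CKKO}}]
\label{thm:CKKO}
For a non-peripheral loop $C$, the segments in each triangle can be ordered so that the two orders induced on the junctures of each inner arc agree. For any such orders,
\begin{align}
\label{eq:state_sum}
\Tr(C)=\sum_\sigma\omega^{\sum_t\sum_{j<j'}\varepsilon_t(v_j,v_{j'})}\,Z^{a(\sigma)} .
\end{align}
\end{theorem}

Since $\Tr$ is multiplicative, \eqref{eq:state_sum} holds for multicurves too, with the orders of the components concatenated.

\subsection{Opening the punctures}
\label{subsec:opening}

The following construction is essentially that of L\^e \cite{Le}. At each puncture choose one end of an arc $e$. Cut $S$ along $e$ and insert a triangle. Two of its sides are glued to the two copies of $e$, and the third is a new boundary arc, placed at the chosen end. If both ends of $e$ are chosen, insert two triangles side by side. We get a triangulated surface $(\Sigma,\til{T})$ without punctures. Each inner arc $e$ of $T$ has up to three copies in $\til{T}$, and $L$ crosses each of them $n_e$ times. Choose one copy of each inner arc, and let $E$ be the set of chosen copies.

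\begin{lemma}
\label{lem:opening}
For each $d$ with $c_d\neq0$ there is $m\in\ZZ^{\til{T}}$ such that $c_d=c(B(L);m)$, the entries of $m$ at the new boundary arcs vanish, and $w_e(m)=\pm(2d_e-n_e)$ for all $e\in E$.
\end{lemma}

\begin{proof}
Extend $a=2d-n$ to a vector $\til{a}$ that takes the value $a_e$ on all copies of $e$. Let $C\preceq L$. Order its segments in each inserted triangle by the order of the junctures on $e$. These segments are parallel, so a state with exponent $\til{a}$ has equal signs at the two ends of each of them. Their vectors $v_j$ are then proportional, and contribute nothing to the power of $\omega$ in \eqref{eq:state_sum}. So the coefficient of $Z^a$ in $\Tr(C)$ on $S$ equals that of $Z^{\til{a}}$ on $\Sigma$. By linearity the same holds for $B(L)$, whose trace on $S$ is $\mathbb{I}^\omega(\ell)$.

By \cite[Thm.1]{Le}, the embedding of Thm.\ref{thm:Muller} is, on closed curves, the composite of $\Tr$ with the injective monomial map
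$$
Z^{\til{a}}\mapsto x^m,\qquad m_f=\pm\tfrac12\textstyle\sum_e\til{a}_e\,\varepsilon_{ef}.
$$
The duality between $\varepsilon$ and $\kappa$ (\cite{Muller}, \cite[\S4]{Le}) gives $w_e(m)=\pm\til{a}_e$ for inner $e$. At a new boundary arc, $m$ is half the difference of the values of $\til{a}$ on two copies of one arc, which is zero.
\end{proof}

The same argument shows that the coefficients of $\Tr(C)$ are invariant under $\omega\mapsto\omega^{-1}$.

\begin{lemma}[the end of the recursion]
\label{lem:terminal}
If a bracelet $B$ on $\Sigma$ crosses no arc of $E$, and $m$ vanishes at the new boundary arcs, then $c(B;m)\in\{0,1\}$.
\end{lemma}

\begin{proof}
The arcs of $E$ cut $\Sigma$ into polygons, each made of one triangle of $T$ and some inserted triangles. The components of $B$ are sides or diagonals of these polygons. Put $A^{1/2}=1$. By the Ptolemy relations we may attach plane vectors to the vertices of a polygon so that its sides and diagonals are their determinants. Boundary arcs never occur in denominators, so we may set the new ones equal to zero. The vectors at the two ends of a new boundary arc then become proportional, and their ratio is, up to sign, the ratio of the other two sides of the inserted triangle. So each vector is a monomial multiple of a vector of the original triangle, and each diagonal becomes zero or a monomial with coefficient $\pm1$. Thus $c(B;m)\le1$ at $A^{1/2}=1$. As $c(B;m)$ is symmetric and has non-negative coefficients, it is $0$ or $1$.
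\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Thm.\ref{thm:main}]
The multicurve $L$ has no ends, so $B(L)$ fits $\{-n_e,-n_e+2,\ldots,n_e\}$ at each $e\in E$. Let $c_d\ne0$, and take $m$ from Lem.\ref{lem:opening}. Then $w_e(m)$ is $-n_e+2d_e$ or $-n_e+2(n_e-d_e)$, and both lead to the same binomial. Prop.\ref{prop:cut} and Lem.\ref{lem:terminal} give \eqref{eq:main}. In particular $c_d$ involves only integer powers of $q$.

The function $\sin x/x$ is positive and decreasing on $[0,\pi)$. So for $|\theta|<\pi/N$ the binomials are positive, and $[i]/[j]\ge i/j$ whenever $1\le i\le j\le N$. This gives the first two inequalities of \eqref{eq:inequality}. The last one holds because $c_d$ has non-negative coefficients.
\end{proof}

\subsection{Hairpins, and the exact range}

A corner is \ul{\em occupied} if it contains a segment of $L$, and \ul{\em empty} otherwise. A \ul{\em sector} of an inner arc $e$ is a sequence of consecutive corners at a vertex, leading from an end of $e$ to the next end of $e$. A hairpin runs through all the corners of a sector.

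\begin{lemma}[basic facts about hairpins]
\label{lem:hairpins}
Each puncture has an empty corner. If $h_e>0$, then $e$ is closed, and all hairpins at $e$ run through the same sector and have both ends on the same side of $e$. In particular $2h_e\le n_e$.
\end{lemma}

\begin{proof}
If all corners at a puncture were occupied, the segments nearest to it would form a peripheral loop. A sector of an arc that is not closed consists of all corners at a puncture, so it carries no hairpin. A closed arc has one sector if it is based at a marked point. It has two complementary sectors if it is based at a puncture, and they cannot both carry hairpins. Since $S$ is oriented, a sector of a closed arc begins and ends on the same side of the arc.
\end{proof}

\begin{proof}[Proof of Thm.\ref{thm:exact}.(2)]
{\bf [ordering the arcs]} We claim that the inner arcs can be listed so that each arc $e$ either has $n_e\le D$, or has a hairpin that crosses an earlier arc. Take a maximal list of this kind, and suppose that the set $H$ of remaining inner arcs is nonempty. Each $e\in H$ has $n_e>D$, and hence has a hairpin. Every arc crossed by this hairpin lies in $H$.

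Let $P$ be the base point of an arc of $H$. Order the ends of arcs at $P$ linearly, starting after an empty corner if $P$ is a puncture. For $e\in H$ based at $P$, the sector of its hairpins is the interval between its two ends. Let $I$ be a connected component of the union of these intervals. Every end in $I$ belongs to an arc of $H$ that has both ends in $I$. These arcs form a ribbon graph $\Gamma$ with one vertex. Every corner of $\Gamma$ is a corner of $T$, except possibly the outer one, which leads from the last end in $I$ to the first. So each face of $\Gamma$ is a triangle of $T$, except possibly the face containing the outer corner. The other corners of that face are $j\le2$ consecutive corners of one triangle $t$.

If $j=0$, that face has a single side, and the other faces form a handle. If $j=1$, the other faces together with $t$ form a handle, bounded by the third side of $t$. In both cases all interior arcs of the handle lie in $H$, contrary to the hypothesis. If $j=2$, the face is $t$ itself. Then $P$ is a puncture and the outer corner is empty. So the sides $e,f,g\in H$ of $t$ can be named so that $n_e=n_f+n_g>2D$. This contradicts $D\ge n_e-h_e\ge n_e/2$, and the claim is proved.

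\vs

{\bf [opening the surface]} In \S\ref{subsec:opening}, choose at each puncture an end adjacent to an empty corner. For an arc with hairpins, put into $E$ the copy nearest to the side of the hairpins. No hairpin crosses a chosen end between two of its corners. So each hairpin at $e$ still runs through a sector of the chosen copy, which we again call $e$. This copy is a closed arc of $\Sigma$, and each arc crossed by the hairpin has an end between the two ends of $e$. Now $L$ meets the frontier of a thin neighborhood of $e$ in $2n_e$ points, and the hairpins can be pushed into the neighborhood. Hence $\rho_e(B(L))\le n_e-h_e\le D$.

\vs

{\bf [the induction]} Start from the pair $(B(L),m)$ of Lem.\ref{lem:opening}. Given a pair $(B,m)$, let $e\in E$ be the first arc of the list that $B$ crosses, and pass to the pairs $(B',m+1_e)$ with $B'$ occurring in $x_eB$. At each step $i(B,e)\le D$. This follows from Lem.\ref{lem:windows}.(2) if $n_e\le D$. Otherwise a hairpin at $e$ crosses an earlier arc $g$, we have $i(B,g)=0$, and Lem.\ref{lem:closed} gives $i(B,e)\le\rho_e(B)\le\rho_e(B(L))\le D$.

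The sum $\sum_{e\in E}i(B,e)$ drops at each step, so the process stops. The final pairs are $D$-positive by Lem.\ref{lem:terminal}. By Lem.\ref{lem:step}, so is the initial pair.
\end{proof}

For part (1) we need to sum \eqref{eq:state_sum} over the signs on one arc. Let $e$ be an inner arc that is not self-folded, so that it borders two distinct triangles. Call a segment \ul{\em parallel} to $e$ if it lies in one of these triangles and does not meet $e$. A \ul{\em partial state} assigns signs to the junctures off $e$, weakly increasing along the segments that do not meet $e$. A segment attached to a juncture on $e$ \ul{\em forces} it, if it allows only one sign there. A juncture on $e$ is \ul{\em free} if neither of its segments forces it.

For a segment $j$ in a triangle with sides $e\to f\to f'\to e$, put $\mu_j=\frac12\big((v_j)_f-(v_j)_{f'}\big)$. This number depends only on the partial state. If $j$ meets $e$, then $\mu_j=-\frac12$ when $j$ forces its juncture, and $\mu_j=\frac12$ otherwise. If $j$ is parallel to $e$, then $\mu_j=0$ when its two signs agree, and $\mu_j=-1$ otherwise.

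\begin{lemma}[Gaussian slices]
\label{lem:slice}
Fix a partial state of a multicurve. Suppose that no juncture is forced twice, that the two signs of each parallel segment agree, and that $p$ junctures are free. Then the terms of \eqref{eq:state_sum} that extend this partial state add up to
$$
\omega^r\sum_{k=0}^p\qb{p}{k}\,Z^{a+2k\cdot1_e},
$$
where $\omega^rZ^a$ is the term in which all free junctures have the sign $-1$.
\end{lemma}

\begin{proof}
We have $\varepsilon_t(1_e,v_j)=\pm2\mu_j$, and the exponent of $\omega$ is an affine function of the signs on $e$. The two segments at a juncture of $e$ have total $\mu$ equal to $1$ if it is free, and to $0$ otherwise. Parallel segments have $\mu=0$. The two triangles induce the same order on the junctures of $e$. So changing the sign of the $l$-th free juncture from $-1$ to $1$ multiplies the coefficient by $q^{\pm(p+1-2l)}$. The $k$-th elementary symmetric function of $q^{p-1},q^{p-3},\ldots,q^{1-p}$ is $\qb{p}{k}$.
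\end{proof}

\begin{proof}[Proof of Thm.\ref{thm:exact}.(1)]
Choose $e$ with $n_e-h_e=D$. If $e$ is self-folded, replace it by the closed arc around it, which has $2D$ junctures and $D$ hairpins. Cutting $L$ along $e$ gives $n_e$ open pieces and possibly some loops. We maximize $\mu=\sum_j\mu_j$ over the partial states, one piece at a time. On a loop the maximum is $0$. On a hairpin the signs are monotone, so the maximum is $0$. It is attained just by the constant signs, and then exactly one end segment is forcing.

\vs

{\bf [the other pieces]} We claim that on any other open piece the maximum is $1$. If both end arrows point away from $e$, or both point towards $e$, a constant sign achieves this. Otherwise orient the piece so that both end arrows point forward. Some arrow points backward, since the piece is not a hairpin. If its segment is not parallel to $e$, put $+1$ before it and $-1$ after it.

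It remains to exclude the case in which all backward segments are parallel to $e$. Say that forward segments have their vertex on the right. A backward parallel segment then has $e$ on its right. So the piece passes through two or more sectors of $e$ in succession. Between two passages, a parallel segment replaces the last corner of one sector and the first corner of the next.

If $e$ is closed, all these sectors coincide. The first passage starts from $e$, so it begins nearer to the vertex than the last passage does. The last passage ends on $e$, so it finishes nearer to the vertex than the first one does. They would have to cross, which is impossible.

If $e$ has distinct endpoints, let the first passage go around $P$, and let $Q$ be the other endpoint. Both are punctures, since they have sectors. Let $t$ be the triangle of the first parallel segment. The first passage occupies all corners at $P$, except the corner of $t$ adjacent to $e$. The last passage occupies either this missing corner, or all corners at $Q$ except the corner of $t$ adjacent to $e$. One of these two corners of $t$ is occupied, as $n_e>0$. So $P$ or $Q$ has no empty corner, contrary to Lem.\ref{lem:hairpins}. The claim follows.

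\vs

{\bf [the coefficient]} All hairpins lie on one side of $e$. So every maximizing partial state satisfies the hypotheses of Lem.\ref{lem:slice}, with $p=n_e-h_e=D$. Partial states are closed under pointwise maximum and minimum, and $\mu$ is linear. Hence there is a greatest maximizing partial state $\sigma^\circ$. Since $\mu$ depends only on the exponents $a_f$ with $f\ne e$, any partial state with the same exponents as $\sigma^\circ$ is maximizing, and so equals $\sigma^\circ$.

No $C\preceq L$ other than $L$ has a state with these exponents off $e$. Indeed, such a state could be extended to $L$ in two ways that differ off $e$, by giving opposite constant signs to the two loops of each deleted pair. So the part of $\mathbb{I}^\omega(\ell)$ with these exponents is $\omega^r\sum_k\qb{D}{k}Z^{a+2k\cdot1_e}$. The symmetry $\omega\mapsto\omega^{-1}$ gives $r=0$. Take $k=1$.
\end{proof}

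\subsection{Complex zeros}

Put $\delta=[2]=q+q^{-1}$, so that $[3]=\delta^2-1$.

\begin{proposition}
\label{prop:example}
For all $k,J\ge1$ there are $S,T,\ell$ with $N=4$ such that one of the coefficients $c_d$ is
$$
\delta^k\big(\delta^{2J+2}+k(\delta^2-1)\big).
$$
\end{proposition}

\begin{proof}
Let $K=k+J+1$. Take the following triangles, with sides listed in the order of the arrows:
\begin{gather*}
(e_i,e_{i+1},g_i),\quad(g_i,y_{i+1},r_i)\quad(0\le i\le K),\\
(r_i,y_i,*)\quad(1\le i\le K),\qquad(e_0,e_{K+1},*).
\end{gather*}
Glue the sides with equal names to get an oriented surface. The sides $*$, $r_0$ and $y_{K+1}$ stay on the boundary. Let $\gamma$ be the loop that crosses $e_0,\ldots,e_{K+1}$. For $1\le i\le K$, let $\alpha_i$ be the loop that crosses $r_i,g_i,e_i,g_{i-1},y_i$. A state of any of these loops is a sequence of signs that weakly increases in the order listed. The loops are disjoint and non-peripheral, and $\ell=\gamma+2\sum_i\alpha_i$ has $N=4$.

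The entry $d_f$ counts the plus signs on $f$. Take $d_{r_i}=0$ and $d_{y_i}=2$ for $1\le i\le K$. Take $d_{e_0}=0$, and $d_{e_i}=1$ for $i\ge1$. Finally take $d_{g_i}=G_i$, where
$$
G_0=\cdots=G_k=1,\qquad G_{k+1}=\cdots=G_{K-1}=2,\qquad G_K=0 .
$$
Because $d_{r_i}=0$, the constant term of $F_2$ does not contribute. So $c_d$ is a coefficient of $\Tr(\gamma)\Tr(C)$, where $C$ consists of two copies of each $\alpha_i$.

\vs

Consider the states of $C$ with $z_i$ plus signs on $e_i$, and with the prescribed numbers on the other arcs. Here $z_0=z_{K+1}=0$. On $g_i$, exactly $z_{i+1}$ junctures are forced to be positive. The number of free ones is $p_i=z_i+2-z_{i+1}$ for $i<K$, and $p_K=z_K$. Lem.\ref{lem:slice} applies to each $g_i$. When all free junctures are negative, a copy of $\alpha_i$ has plus signs either on $y_i$ alone, or on $e_i,g_{i-1},y_i$. The exponents of these two states pair to $\pm4$ under $\varepsilon$, which gives a factor $\qb{2}{z_i}$. So the corresponding coefficient of $\Tr(C)$ is
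\begin{align}
\label{eq:example}
\prod_{i=1}^K\qb{2}{z_i}\ \prod_{i=0}^K\qb{p_i}{G_i-z_{i+1}} ,
\end{align}
where a further power of $\omega$ is ruled out by symmetry.

\vs

For $0\le j\le K$, take the state of $\gamma$ that is negative exactly on $e_0,\ldots,e_j$. It requires $z_i=1$ for $1\le i\le j$ and $z_i=0$ for $i>j$. Let $a$ be its exponent, and $b$ the exponent taken from $\Tr(C)$. Summing over the triangles $(e_i,e_{i+1},g_i)$, we get
$$
\pm\varepsilon(a,b)=2(b_{g_j}-b_{e_j}-b_{e_{j+1}})=4(G_j-z_j-z_{j+1}).
$$
By symmetry the global sign does not matter. So the term $j$ is \eqref{eq:example} times $q^{G_j-z_j-z_{j+1}}$, which equals
$$
\begin{array}{ll@{\qquad\quad}ll}
q\,\delta^{k+1}&(j=0),&[3]\,\delta^k&(1\le j\le k),\\[1mm]
q\,[3]\,\delta^{k+2l-1}&(j=k+l,\ 1\le l\le J),&q^{-1}\delta^{k+2J+1}&(j=K).
\end{array}
$$
The terms in the left column telescope to $q\,\delta^{k+2J+1}$. Adding the others gives the result.
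\end{proof}

\begin{proof}[Proof of Thm.\ref{thm:dense}]
Let $|\delta_0|>1$, and let $\varphi$ be a branch of $\log(1-\delta^2)$ on a small closed disc around $\delta_0$. For $M=2J+2$ put $k=\lfloor|\delta_0|^M\rfloor$, and choose $M$-th roots of unity $\zeta_M$ that tend to $\delta_0/|\delta_0|$. The functions $\delta-\zeta_Mk^{1/M}e^{\varphi(\delta)/M}$ converge uniformly on the disc to $\delta-\delta_0$. By Hurwitz's theorem they have zeros tending to $\delta_0$. These zeros satisfy $\delta^M=k(1-\delta^2)$, so they are zeros of the coefficients in Prop.\ref{prop:example}.
\end{proof}

\section{Further research}

The first problem is to remove the hypothesis on handles from Thm.\ref{thm:exact}.(2). Our induction has to begin, in each handle, with an arc that is crossed at most $D$ times. Such an arc may not exist when $\ell$ runs many times along the boundary of the handle. We expect the answer to be the same, but we have not proved it.

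\begin{conjecture}
For all $S$, $T$ and $\ell$, every nonzero $c_d$ is positive at $q=e^{i\theta}$ for $|\theta|<\pi/D$.
\end{conjecture}

The second problem concerns the denominators in \eqref{eq:main}. Is every $c_d$ a sum of products of binomials $\qb{n}{k}$ with $n\le N$? This is so for the coefficients computed above. A positive answer would explain, by a single formula, Laurent positivity, unimodality, and positivity on the unit circle.

\end{document}
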